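\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\K}{\mathrm{K}_G}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
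\newcommand{\cK}{\mathcal{K}}

\title{The index of $G$-transversally elliptic families\\ over a $G$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an analytic Chern character for the index of a $G$-transversally elliptic family when the compact Lie group $G$ acts arbitrarily on the base. It takes values in equivariant cohomology with generalized coefficients, and we compute it by a Berline-Vergne formula. Baldare obtained this formula for an oriented base with trivial action. We remove both hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group, with Lie algebra $\g$, acting on a compact manifold $M$. By the work of Atiyah, Segal and Singer \cite{AS2,AS3}, the value at $s\in G$ of the index of an invariant elliptic operator is an integral over the cotangent bundle of the fixed point set $M^s$. Berline and Vergne \cite{BV1} extended this to a formula at $se^X$, for $X$ near $0$ in the Lie algebra $\g(s)$ of the centralizer $G(s)$.

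If the operator is only transversally elliptic, its index $\Ind_a^{G,M}(\sigma)$ is an invariant generalized function on $G$ \cite{At}. It need not have values at points, but it has a restriction $\Ind_a^{G,M}(\sigma)\|_s$ to the slice $X\mapsto se^X$ \cite{DV}. This restriction was computed by Berline and Vergne \cite{BV2}. In the version of Paradan and Vergne \cite[Theorems 3.18 and 4.1]{PV2}, the result is
\begin{equation}\label{eq:PV}
\Ind_a^{G,M}(\sigma)\|_s=(2i\pi)^{-\dim M^s}\int_{T^*M^s}\frac{\Ch_c(\sigma,\omega,s)\wedge\hat A^2(TM^s)}{D_s(N_s)} ,
\end{equation}
where $N_s$ is the normal bundle of $M^s$ and $\omega$ is the Liouville form.

Baldare \cite{B1,B2} studied families of transversally elliptic operators along the fibers of a fibration $p:M\to B$ such that $G$ acts trivially on $B$. Every irreducible representation $V$ then has a multiplicity $m_P(V)\in\mathrm K(B)$ in the index of the family $P$. For oriented $B$, he proved that $\sum_V\Ch(m_P(V))\chi_V$ is a generalized function on $G$, given by the fiberwise analogue of \eqref{eq:PV} \cite[Theorem 1.2]{B2}. He later applied this to projective operators \cite{B3}, and Baldare and Benameur extended the index class to foliations \cite{BB}. In all these results $G$ preserves each fiber or leaf. For elliptic families, on the other hand, actions on the base are allowed \cite{Bi}, \cite[Theorem 1.1]{B2}.

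In this article we treat transversally elliptic families with an arbitrary action on the base. The group no longer acts on the sections over a fiber, so there are no multiplicities. The operators are not Fredholm, so there is no index bundle. Our first task is therefore to define the analytic side. From $P$, a microlocal parametrix and a connection, we build an explicit closed equivariant form on $B^s$ with generalized coefficients. Its class
$$\Ch_s(\Ind P)\in\cH^{-\infty}_{G(s)}(U,B^s)$$
is defined on a small ball $U\subset\g(s)$. For elliptic families it is the image of the equivariant Chern character of the index bundle. For trivial actions on $B$ it is the restriction of Baldare's series (Proposition \ref{prop:compare}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $p:M\to B$ be a $G$-equivariant fibration of compact manifolds, with an invariant horizontal distribution. Let $P$ be a $G$-invariant, $G$-transversally elliptic family with symbol $\sigma$, and let $s\in G$. Denote by $N^V_s$ the vertical normal bundle of $M^s$ and by $N_s^B$ the normal bundle of $B^s$.
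\begin{enumerate}
\item For $U$ small enough, the following equality holds in $\cH^{-\infty}_{G(s)}(U,B^s)$:
$$\Ch_s(\Ind P)=(2i\pi)^{-\dim(M^s|B^s)}\int_{(T^VM^s)^*|B^s}\frac{\Ch_c(\sigma,\omega,s)\wedge\hat A^2(T^VM^s)}{D_s(N^V_s)} .$$
\item For every $\sigma'\in\K(T^*B)$ we have, near $0\in\g(s)$,
\begin{multline*}
\Ind_a^{G,M}(\sigma\odot p^*\sigma')\|_s\\
=(2i\pi)^{-\dim B^s}\int_{T^*B^s}\Ch_s(\Ind P)\wedge\frac{\Ch_c(\sigma',s)\wedge\hat A^2(TB^s)}{D_s(N^B_s)} .
\end{multline*}
These relations characterize the germ at $0$ of $\Ch_s(\Ind P)$ among germs of even classes.
\end{enumerate}
\end{thm}

No orientation is assumed. For a trivial action on $B$ we obtain \cite[Theorem 1.2]{B2}, now also for non-orientable bases (Corollary \ref{cor:trivial}). At the other extreme, Section \ref{sec:example} gives a family over a free $G$-manifold whose Chern character is nonzero and does not come from $\K(B)$.

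We borrow from \cite{B2} the idea of testing the formula against classes on the base in order to reduce it to \eqref{eq:PV}. Two difficulties appear when $G$ moves the base. First, ordinary Poincar\'e duality no longer shows that such tests suffice. We deduce this from Malgrange's division theorem and the completion theorem in equivariant $\mathrm K$-theory. Second, the tests can no longer be evaluated one representation at a time. We evaluate them by combining the embedding method of \cite{AS1} with a semiclassical deformation. The use of such deformations in index theory goes back to \cite{Fe,ENN}; see \cite{SS} for traces localized at a group element.

The paper is arranged as follows. Section 2 fixes conventions and introduces the cohomological side of the formula. Section 3 constructs the analytic Chern character. Section 4 contains the duality results. Section 5 proves Theorem \ref{thm:main} and ends with an example.

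\section{Some preliminary results}

Manifolds have no boundary, except for products with $[0,1]$ used as homotopies. Vector bundles are equivariant direct summands of product bundles, which is automatic over a compact base. Connections, metrics and cut-off functions are invariant. We write $\K$ for even $\mathrm K$-theory with compact supports. Dimensions of fixed point sets are locally constant functions.

\subsection{Equivariant cohomology}

We follow the sign conventions of \cite{PV2}. Let $L$ be a compact Lie group acting on a manifold $W$. For $X\in\lie$ put $X_W(w)=\frac{d}{dt}\big|_{t=0}e^{-tX}w$, and let $D=d-\iota(X_W)$. A \emph{ball} is an open ball $U\subset\lie$ centered at $0$ for an invariant scalar product.

The cohomology of $D$ on equivariant polynomial maps $\lie\to\mathcal A(W)$ is denoted by $H_L(W)$. Its cohomology on equivariant generalized functions $U\to\mathcal A(W)$ is denoted by $\cH_L^{-\infty}(U,W)$ \cite{KV}. A \emph{twisted} form is a form with values in the orientation bundle $o$ of $W$. Compactly supported twisted forms can be integrated.

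An invariant connection $\nabla$ on a vector bundle has moment and equivariant curvature
$$\mu(X)=\mathcal L(X)-\nabla_{X_W},\qquad F(X)=\nabla^2+\mu(X).$$
For $s\in L$ and $X\in\lie(s)$ we use the usual closed forms on $W^s$ \cite{BGV}:
$$\Ch_s=\Tr\big(se^{F(X)}\big),\quad \hat A^2=\det\frac{F(X)}{e^{F(X)/2}-e^{-F(X)/2}},\quad D_s=\det\big(1-se^{F(X)}\big).$$
The first is an entire function of $X$. Its Taylor series defines an element of $\prod_kH^{2k}_{L(s)}(W^s)$.

\begin{thm}[{\cite[Theorem 3.9]{FHT}, with trivial twisting}]\label{thm:FHT}
Let $W$ be a compact $G$-manifold. Then $\Ch_s$ identifies the completion of $\K(W)\otimes\C$ at the conjugacy class of $s$ with $\prod_kH^{2k}_{G(s)}(W^s)$. In particular, $\K(W)\otimes\C\to\bigoplus_{k\le m}H^{2k}_{G(s)}(W^s)$ is onto for every $m$.
\end{thm}

\subsection{Transversally elliptic families}

A \emph{fibered manifold} will be an equivariant submersion $Z\to Y$ together with an invariant complement $T^HZ$ of the vertical tangent bundle $T^VZ$. Let $X^V$ be the vertical component of $X_Z$. Define
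$$f:T^VZ^*\to\g^*,\quad \langle f(\xi),X\rangle=\langle\xi,X^V\rangle,\qquad T^V_GZ=f^{-1}(0).$$
The splitting embeds $T^VZ^*$ in $T^*Z$, and $T^V_GZ=T^VZ^*\cap T^*_GZ$ as in \cite{B2}. We denote by $\omega$ the Liouville form $-\sum\xi_jdx_j$ and also its restriction to $T^VZ^*$. Cotangent bundles are oriented by $d\omega$. A product $Y\times F\to Y$ always carries the diagonal action and the product splitting, so that $T^V_G(Y\times F)=Y\times T^*_GF$.

\begin{defi}
Let $M\to B$ be a fibered manifold with $M$ and $B$ compact. Let $P:C^\infty(M,E^+)\to C^\infty(M,E^-)$ be an invariant smooth family of classical pseudodifferential operators of order $0$ along the fibers. It is \emph{$G$-transversally elliptic} if its principal symbol $\sigma$ is invertible on $T^V_GM\setminus M$.
\end{defi}

We multiply $\sigma$ by a function equal to $0$ near the zero section and to $1$ outside a compact set, and keep the same notation. It defines a class $[\sigma]\in\K(T^V_GM)$.

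\begin{rem}
If $X_B(y)=0$, then $X^V=X_M$ on the fiber $M_y$ for every splitting. So if each $P_y$ is transversally elliptic for the stabilizer of $y$, then $P$ is $G$-transversally elliptic for every choice of $T^HM$. We do not need this stronger hypothesis.
\end{rem}

\subsection{The cohomological index}\label{sec:coh}

We recall some results of \cite{PV1} and \cite[Section 3]{PV2}. Let $\lambda$ be a real invariant $1$-form on a $G$-manifold $T$, and let $C_\lambda$ be the set where $\lambda$ vanishes on all the vectors $X_T$. There is a closed equivariant form $\Par(\lambda)$ on $T^s$, with generalized coefficients, supported in an arbitrarily small neighborhood of $C_\lambda\cap T^s$. An equivariant bundle morphism $\sigma$ has a Chern character $\Ch_{\sup}(\sigma,s)$, with smooth coefficients, supported near the set $\supp\sigma$ where $\sigma$ is not invertible. It is multiplicative for the product $\odot$ of morphisms. We write it $\Ch_c(\sigma,s)$ when $\supp\sigma$ is compact.

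If $\supp\sigma\cap C_\lambda$ is compact, then
$$\Ch_c(\sigma,\lambda,s)=\Ch_{\sup}(\sigma,s)\wedge\Par(\lambda)$$
is a compactly supported class. It is unchanged by deformations of $(\sigma,\lambda)$ during which $\supp\sigma\cap C_\lambda$ stays in a compact set \cite[Theorem 3.19]{PV1}. It involves only the restriction of $\sigma$ to a neighborhood of $C_\lambda$. Hence it depends only on the class of $\sigma$ in $\K(C_\lambda)$.

For a fibered manifold we have $C_\omega=T^V_GZ$, and $Z^s\to Y^s$ is a submersion, possibly with empty fibers. Put $N_s^V=T^VZ|_{Z^s}/T^VZ^s$.

\begin{defi}
For $\kappa\in\K(T^V_GZ)$ we set
$$\Ind^{Z|Y}_{coh,s}(\kappa)=(2i\pi)^{-\dim(Z^s|Y^s)}\int_{(T^VZ^s)^*|Y^s}\frac{\Ch_c(\kappa,\omega,s)\wedge\hat A^2(T^VZ^s)}{D_s(N^V_s)} .$$
This is an even, compactly supported class on $Y^s$, defined on a small ball.
\end{defi}

Finally, let $\beta$ be the Bott symbol on $T^*\R^n=\C^n$, given by Clifford multiplication $\mathbf c(v+i\eta):\Lambda^+\C^n\to\Lambda^-\C^n$. Its index is $1\in R(O(n))$ \cite{AS1}. It defines a class on $W\otimes\C$ for every Euclidean $G$-bundle $W\to B$. The formula for the Chern character of a Thom class \cite{MQ,PV2} reads
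\begin{equation}\label{eq:bott}
\int_{W^s\otimes\C|B^s}\Ch_c(\beta,s)=(2i\pi)^{\operatorname{rk}W^s}\hat A^{-2}(W^s)\,D_s(W/W^s).
\end{equation}

\section{The Chern character of the index class}

\subsection{A trace with generalized coefficients}

Let $Z\to Y$ be a fibered manifold and let $E\to Z$ be a vector bundle with a connection $\nabla^E$. Following Bismut \cite{Bi}, we equip the bundle $\cE$ with fibers $C^\infty(Z_y,E)$ with the connection $\nabla_v=\nabla^E_{v^H}$, where $v^H$ is the horizontal lift. Its curvature $\nabla^2$ is a $2$-form with values in vertical differential operators. Its moment is
$$\mu(X)=\nabla^E_{X^V}+\mu^E(X).$$
Thus $e^{t\mu(X)}$ is the pull-back by the flow of $X^V$, followed by a bundle map. Put $F(X)=\nabla^2+\mu(X)$. We define $e^{tF(X)}$ by Duhamel's expansion in $\nabla^2$, which is finite. It is the product of $e^{t\mu(X)}$ and a form with values in vertical differential operators.

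Our pseudodifferential operators are smooth families along the fibers. Each is the sum of a bundle map and an operator whose kernel has compact support in $Z\times_YZ$. The flow of $X^V$ is only used near these supports and for small $X$, so the fibers need not be compact. Estimates on symbols, including those that define microsupports, are locally uniform in the parameters, with all derivatives.

We also use the semiclassical calculus of \cite[Appendix E]{DZ}, with parameter $h\in(0,1]$. There the microsupport $\WF_h(a)$ lies in the fiberwise radial compactification of $T^VZ^*$. Among semiclassical operators with compactly supported kernel we distinguish two ideals:
$$\cK=\{a:\WF_h(a)\subset T^VZ^*\},\qquad \cI=\{a:\WF_h(a)\cap\overline{T^V_GZ}=\emptyset\}.$$
For generalized functions or forms $u_h$, we write $u_h\approx0$ if there is a ball, independent of $h$, on which $h^{-m}u_h$ is bounded in $C^{-\infty}$ as $h\to0$, for every $m$.

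Fix $s\in G$. Over $Y^s$ and for $X\in\g(s)$, consider products
\begin{equation}\label{eq:A}
A(X)=s\,a_0e^{t_0F(X)}a_1e^{t_1F(X)}\cdots a_ke^{t_kF(X)} .
\end{equation}
Here the $a_j$ are differential forms with values in pseudodifferential operators, and $t$ belongs to the simplex $\Delta_k=\{t_j\ge0,\ \sum t_j=1\}$. The next lemma adapts the distributional trace of Atiyah and H\"ormander \cite{At}.

\begin{lem}\label{lem:trace}
Let $C\subset T^VZ^*\setminus Z$ be a closed cone disjoint from $T^V_GZ$. Assume that one of the $a_j$ has compactly supported kernel and microsupport in $C$.
\begin{enumerate}
\item The fiberwise trace $\Tr A(X)$ is defined as a generalized function on a ball $U$, with values in $\mathcal A_c(Y^s)$ and smooth in $t$. The ball depends only on $C$ and on a compact set containing the supports of the kernels.
\item This trace is invariant under graded cyclic permutations of the factors, and $d\Tr A=\Tr[\nabla,A]$.
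\item If the $a_j$ are semiclassical and one of them has values in $\cI$, then $\Tr A\approx0$, uniformly in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Move the factors $e^{t_j\mu(X)}$ to the left. This gives $A(X)=se^{\mu(X)}a(t,X)$, where $a(t,X)$ is a product of differential operators and of conjugates of the $a_j$ by operators $e^{\tau\mu(X)}$ with $|\tau|\le1$. Let $C'$ be a closed conic neighborhood of $C$ disjoint from $T^V_GZ$. For small $X$, the operator $a(t,X)$ is pseudodifferential with microsupport in $C'$.

Up to a bundle map, $se^{\mu(X)}$ is the pull-back by $\psi_X=\exp(X^V)\circ s^{-1}$. So we have to integrate over the fiber the kernel of $a(t,X)$ at $(\psi_X(x),x)$. Away from $Z^s$ this is smooth for small $X$. Near $Z^s$, its pairing with a test function $\varphi$ is a sum, over charts, of integrals
\begin{equation}\label{eq:osc}
\int e^{i\phi}\,\varphi(X)\,m(y,x,\xi,t,X)\,dx\,d\xi\,dX,\qquad\phi=(\psi_X(x)-x)\cdot\xi ,
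\end{equation}
where $m$ is a symbol which decreases rapidly outside $C'$.

Suppose that $d_{x,\xi,X}\phi=0$ at a point where $X=0$. The equations $\partial_\xi\phi=0$ and $\partial_x\phi=0$ say that $s$ fixes $(x,\xi)$. Hence $s$ fixes $f(\xi)\in\g^*$. The equation $\partial_X\phi=0$ says that $f(\xi)$ vanishes on $\g(s)$. An $s$-invariant linear form vanishing on $\g(s)$ is zero, so $(x,\xi)\in T^V_GZ$.

By compactness and homogeneity, there is therefore a ball $U$ such that
$$\rho=|\partial_\xi\phi|^2+|\xi|^{-2}|\partial_{x,X}\phi|^2$$
has a positive lower bound on a conic neighborhood of $C'$, for $X\in U$. On this neighborhood $e^{i\phi}$ is fixed by the operator
$$(i\rho)^{-1}\big(\partial_\xi\phi\cdot\partial_\xi+|\xi|^{-2}\partial_{x,X}\phi\cdot\partial_{x,X}\big),$$
whose transpose lowers the order of the amplitude by one. Repeated integration by parts defines \eqref{eq:osc} and all its derivatives in $(y,t)$.

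2. Take the factor with microsupport in $C$ and multiply its local symbols by $\chi(\varepsilon\xi)$, where $\chi$ is compactly supported and equal to $1$ near $0$. We obtain smoothing families. As $\varepsilon\to0$, they converge to the given factor in symbols of any larger order, and in symbols of order $-\infty$ outside $C$. Products, changes of coordinates and commutators with $\nabla$ preserve this mode of convergence. By the estimates above, the traces converge. Both identities hold for smoothing families \cite[Chapter 9]{BGV}, so they hold in the limit.

3. The kernel is now $O(h^\infty)$ off the diagonal, and the phase in \eqref{eq:osc} becomes $\phi/h$. The amplitude carries a fixed negative power of $h$. For small $X$, it is $O(h^\infty\langle\xi\rangle^{-\infty})$ outside a compact set disjoint from $\overline{T^V_GZ}$, and in particular from the zero section. Each integration by parts gains a factor $h\langle\xi\rangle^{-1}$.
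\end{proof}

\subsection{The Chern form of an idempotent}

With $A$ as in \eqref{eq:A}, put $\langle a_0,\dots,a_k\rangle=\int_{\Delta_k}\Tr A(X)\,dt_1\cdots dt_k$. Let $e_0$ be an invariant idempotent endomorphism of $E$, and choose $\nabla^E$ commuting with $e_0$. Let $e$ be an invariant operator such that $e-e_0$ has compactly supported kernel and microsupport disjoint from $T^V_GZ$. Write $\dot e=[\nabla,e]$ and set
\begin{equation}\label{eq:ch}
\Ch_s(e)=\langle e-e_0\rangle+\sum_{k\ge1}\frac{(2k)!}{k!}\,\big\langle e-\tfrac12,\underbrace{\dot e,\dots,\dot e}_{2k}\big\rangle .
\end{equation}
The sum is finite because $\dot e$ is a $1$-form. It is an even $G(s)$-equivariant form on $Y^s$ with generalized coefficients. Algebraically, \eqref{eq:ch} is the pairing of an idempotent with a cocycle of JLO type \cite{JLO,GS}. Such cocycles appear with the equivariant curvature of a finite rank bundle in \cite{BG}; see also \cite{Go}.

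\begin{lem}\label{lem:closed}
If $e^2=e$, then $D\Ch_s(e)=0$. If $e$ is semiclassical and $e^2-e\in\cI$, then $D\Ch_s(e)\approx0$.
\end{lem}

\begin{proof}
The operator $\nabla-\iota(X_Y)$ commutes with $s$ and, by the Bianchi identity, with $F=F(X)$. Since $e$ is invariant, $[\nabla-\iota(X_Y),\dot e]=[F,e]$. Let $\theta_k=\langle1,\dot e,\dots,\dot e\rangle$, with $2k+1$ entries $\dot e$. Inserting $1=\sum t_j$ and using cyclicity, we see that the bracket of $2k+1$ entries $\dot e$ is $(2k+1)\theta_k$. In particular $D\langle e-e_0\rangle=\theta_0$.

Duhamel's formula gives
$$\langle\dots,a,[F,e],a',\dots\rangle=\langle\dots,a,ea',\dots\rangle-\langle\dots,ae,a',\dots\rangle ,$$
where the entries are read cyclically. Suppose $e^2=e$, so that $e\dot e+\dot ee=\dot e$ and $2e(e-\frac12)=e$. For $k\ge1$, the terms of $D\langle e-\frac12,\dot e,\dots,\dot e\rangle$ which contain $[F,e]$ then add up to $\langle(e-\frac12)-e,\dot e,\dots,\dot e\rangle$. Hence
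$$D\langle e-\tfrac12,\dot e,\dots,\dot e\rangle=(2k+1)\theta_k-\tfrac12\theta_{k-1},$$
and $D\Ch_s(e)$ is a telescoping sum equal to $0$. In the second case, the same computation leaves only brackets with an entry containing $e^2-e$ or $[\nabla,e^2-e]$. These are $\approx0$ by Lemma \ref{lem:trace}.
\end{proof}

Apply the lemma over $Y\times[0,1]$ and integrate over $[0,1]$. For idempotents, it follows that the class of $\Ch_s(e)$ is independent of $\nabla^E$, and is invariant under smooth homotopies with microsupport in a fixed cone $C$.

Now let $P$ be a $G$-transversally elliptic family on $M\to B$. By the microlocal parametrix construction and averaging, there is an invariant family $Q$ such that $R_+=1-QP$ and $R_-=1-PQ$ have microsupport in a closed cone $C$ disjoint from $T^V_GM$. On $E=E^+\oplus E^-$ we form the usual index idempotent \cite{CM}:
\begin{equation}\label{eq:idem}
e_P=\begin{pmatrix}R_+^2&R_+(1+R_+)Q\\ PR_+&1-R_-^2\end{pmatrix},\qquad e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
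\end{equation}
The index class $\Ind P=[e_P]-[e_0]$ belongs to the $\mathrm K$-theory of the algebra of invariant families whose microsupport is disjoint from $T^V_GM$.

\begin{defi}
The Chern character $\Ch_s(\Ind P)\in\cH^{-\infty}_{G(s)}(U,B^s)$ is the class of $\Ch_s(e_P)$.
\end{defi}

\begin{lem}\label{lem:choices}
Let $(P,Q)$ and $(P',Q')$ be as above, with the same principal symbol $\sigma$ for $P$ and $P'$ and the same cone $C$. Their Chern forms are cohomologous on a ball which depends only on $C$.
\end{lem}

\begin{proof}
Fix an invariant closed conic neighborhood $C'$ of $C$ disjoint from $T^V_GM$. Since $\sigma$ is invertible outside $C$, the family $(1-t)P+tP'$ has an invariant parametrix $Q_t$, smooth in $t$, whose remainders have microsupport in $C'$. For a given operator such parametrices form a convex set, so $Q_0$ and $Q_1$ can be joined to $Q$ and $Q'$. Formula \eqref{eq:idem} gives the required homotopy.
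\end{proof}

\subsection{Elliptic families and trivial actions on the base}

Suppose for a moment that $G$ acts trivially on $B$. For $V\in\hat G$, the family $P$ induces a Fredholm family $P_V$ on $\Hom_G(V,\cE^\pm)$. Its index is the multiplicity $m_P(V)\in\mathrm K(B)$ of \cite{B1}.

\begin{prop}\label{prop:compare}\leavevmode
\begin{enumerate}
\item If $P$ is elliptic, then $\Ch_s(\Ind P)$ is the image in $\cH^{-\infty}_{G(s)}(U,B^s)$ of the equivariant Chern character of its index in $\K(B)$.
\item If $G$ acts trivially on $B$, then $\sum_V\Ch(m_P(V))\chi_V$ converges in $C^{-\infty}(G)^G\otimes H(B,\C)$, and its restriction at $s$ is $\Ch_s(\Ind P)$. In particular, if $B$ is a point, then $\Ch_s(\Ind P)=\Ind_a^{G,M}(\sigma)\|_s$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We may take $R_\pm$ smoothing. Formula \eqref{eq:ch} and Lemma \ref{lem:closed} then remain valid if we add to $\cE^+$ a finite rank bundle on $B$, or if we add to its connection an invariant $1$-form with values in smoothing operators.

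As in \cite{AS4}, choose a finite rank $G$-bundle $W$ and a smooth equivariant map $\psi:W\to\cE^-$ such that $(P,\psi)$ is onto. Let $\Pi$ be the orthogonal projection onto its kernel. The Chern form of $(P,0)$ is $\Ch_s(e_P)+\Ch_s(W)$. Deform $(P,0)$ linearly to $(P,\psi)$. Then deform the parametrix linearly to the right inverse whose range is orthogonal to the kernel. The idempotent becomes $\Pi\oplus1$. Finally, deform the connection on $\cE^+\oplus W$ to $\nabla+(2\Pi-1)[\nabla,\Pi]$, which commutes with $\Pi$. Formula \eqref{eq:ch} reduces to $\Tr(s\Pi e^{F(X)})=\Ch_s(\ker(P,\psi))$, as required.

2. Here $\mu(X)=\mathcal L(X)$ commutes with $\nabla$ and $e_P$. So $\Ch_s(e_P)(X)=\Tr(se^Xc)$, where $c$ is the operator-valued form obtained from \eqref{eq:ch} by setting $s=1$, $X=0$ and omitting the trace. It is invariant and has microsupport in $C$.

The Casimir operator of $G$ is elliptic on $C$. Hence $\int_G\varphi(g)\,g\,c\,dg$ is smoothing for $\varphi\in C^\infty(G)$, and $\Theta(g)=\Tr(gc)$ is an invariant generalized function on $G$ with values in $\mathcal A(B)$. We have $\Theta\|_s(X)=\Tr(se^Xc)$. Indeed, this is clear for smoothing $c$. The general case follows by averaging the approximations used in Lemma \ref{lem:trace}, because restriction is continuous on invariant generalized functions.

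The Fourier series of $\Theta$ is $\sum_V\Tr(c_V)\chi_V$, where $c_V$ is induced by $c$ on $\Hom_G(V,\cE)$. On this bundle $R_\pm$ are smoothing, and $\Tr(c_V)$ is the form \eqref{eq:ch} for $P_V$ and the trivial group. By the argument of part 1, it is closed and represents $\Ch(m_P(V))$.
\end{proof}

\section{Duality in equivariant cohomology with generalized coefficients}

\subsection{Poincar\'e duality}

Let $L$ be a compact Lie group and $W$ a compact $L$-manifold. We use a finite dimensional model of the Cartan complex coming from Hodge theory, as do Allday and Puppe \cite{AP}.

Let $H$ be the space of harmonic forms, $\Pi_0$ the projection onto $H$, and $k$ the composition of $d^*$ with the Green operator. Write $\iota=\iota(X_W)$. The operator $k\iota$ lowers the degree by $2$, so
$$I=(1-k\iota)^{-1}|_H,\qquad\Pi=\Pi_0(1-\iota k)^{-1},\qquad\partial=-\Pi_0\,\iota\,I$$
are equivariant polynomial functions of $X$. Let $\cF$ stand for polynomial, smooth or generalized functions of $X$. The homological perturbation lemma, applied to equivariant forms with coefficients in $\cF$, gives
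$$DI=I\partial,\quad\Pi D=\partial\Pi,\quad\Pi I=1,\quad1-I\Pi=[D,k(1-\iota k)^{-1}].$$
So the complex $((\cF\otimes H)^L,\partial)$ computes equivariant cohomology with these coefficients. We denote by $H',I',\Pi',\partial'$ the same objects for twisted forms.

The next statement is close in spirit to the homological computations of Kumar and Vergne \cite{KV}. We prove it in the form we need.

\begin{thm}\label{thm:duality}
Let $\gamma\in\cH_L^{-\infty}(U,W)$. If $\int_W\gamma\wedge a=0$ on $U$ for every $a\in H_L(W,o)$, then $\gamma=0$.
\end{thm}

\begin{proof}
Assume first that $L$ is connected. Put $S=\C[\lie]^L$ and $\cF=C^{-\infty}(U)$.

We use the following division theorem \cite[Chapter VII]{Ma}. Let $p_1,\dots,p_r$ be polynomials, and let $u_1,\dots,u_r\in\cF$ satisfy $\sum q_ju_j=0$ for every polynomial relation $\sum q_jp_j=0$. Then there is $u\in\cF$ with $p_ju=u_j$ for all $j$. (The theorem is stated there with local analytic relations, which are generated by the polynomial ones.) By Baer's criterion, $\cF$ is an injective $\C[\lie]$-module. As $\C[\lie]$ is free over $S$ \cite{Ko}, $\cF$ is also injective over $S$. So is its direct summand $\cF^L$.

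The group $L$ acts trivially on $H$ and $H'$. Thus the two models are $\cF^L\otimes H$ and $S\otimes H'$. Consider the $S$-valued pairing $\int_WIa\wedge I'a'$ on $H\times H'$. It is zero if $\deg a+\deg a'<\dim W$, and it is the Poincar\'e pairing if $\deg a+\deg a'=\dim W$. Its matrix is therefore block triangular and invertible over $S$. It defines an isomorphism
$$\cF^L\otimes H\longrightarrow\Hom_S(S\otimes H',\cF^L),$$
which is an isomorphism of complexes by Stokes' formula. Since $\cF^L$ is injective, we obtain
$$\cH_L^{-\infty}(U,W)\cong\Hom_S\big(H_L(W,o),\cF^L\big).$$
This proves the connected case.

In general, let $L^0$ be the identity component. Take $a\in H_{L^0}(W,o)$ and put $u=\int_W\gamma\wedge a$. For $q\in\C[\lie]^{L^0}$, apply the hypothesis to the $L$-average of $qa$. It shows that $\langle u,q\varphi\rangle=0$ for every $L$-invariant test function $\varphi$. Since $u$ is $L^0$-invariant, this holds for every polynomial $q$. The compactly supported distribution $\varphi u$ is thus zero for all such $\varphi$, and $u=0$. By the connected case, a representative of $\gamma$ has an $L^0$-equivariant primitive. We average this primitive over $L$.
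\end{proof}

\subsection{Pairing with $\mathrm K$-theory}\label{sec:pairing}

Let $B$ be a compact $G$-manifold and $s\in G$. Let $N\to B$ be a real $G$-bundle such that the manifold $N^s$ has even dimension and a $G(s)$-invariant orientation. Let $\pi:\hat N\to B$ be the sphere bundle of $N\oplus\R$, which is the fiberwise one-point compactification of $N$. The orientation of $N^s$ extends to $\hat N^s$, viewed as the boundary of a ball bundle. We have $\K(\hat N)=\K(N)\oplus\pi^*\K(B)$. For $\nu\in\K(N)$ put
$$\alpha_\nu=\int_{N^s|B^s}\Ch_c(\nu,s)=\pi_*\Ch_s(\nu).$$
The last expression represents $\alpha_\nu$ by a closed twisted form on $B^s$ which is entire in $X$.

\begin{prop}\label{prop:test}
Let $\gamma\in\cH^{-\infty}_{G(s)}(U,B^s)$ be even. Assume that $\int_{B^s}\gamma\wedge\alpha_\nu$ vanishes near $0$ for each $\nu\in\K(N)$. Then $\gamma$ vanishes on a smaller ball.
\end{prop}

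\begin{proof}
Take $L=G(s)$, $W=B^s$ and $S=\C[\lie]^L$. Grade twisted equivariant forms by their exterior degree, plus twice their polynomial degree, minus $\dim W$. Odd classes then pair to zero with $\gamma$. The even cocycles of $((\C[\lie]\otimes H')^L,\partial')$ form a finitely generated $S$-module, by Hilbert's finiteness theorem. Let $z_1,\dots,z_r$ be homogeneous generators, of degrees at most $m$. By Theorem \ref{thm:duality}, it suffices to show that each $u_j=\int_W\gamma\wedge I'z_j$ vanishes near $0$.

By the Thom isomorphism, $\pi_*$ maps the even part of $H_L(\hat N^s)$ onto the even part of $H_L(W,o)$. Moreover $\pi_*\pi^*=0$. Theorem \ref{thm:FHT}, applied to $\hat N$, therefore gives a linear combination $\alpha_j$ of forms $\alpha_\nu$ whose Taylor series is cohomologous to $I'z_j$ in degrees at most $m$. Thus
$$\Pi'\alpha_j=z_j+\partial'y_j+w_j ,$$
where $y_j$ is an invariant polynomial and $w_j$ is an even invariant analytic cocycle whose homogeneous components have degree greater than $m$.

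Let $\mathcal O$ be the local ring of convergent power series on $\lie$, with maximal ideal $\mathfrak m$. Each homogeneous component of $w_j$ is a polynomial cocycle of degree greater than $m$, so it lies in $\sum_l\mathfrak mz_l$. By Krull's theorem, this submodule of $\mathcal O\otimes H'$ is closed for the $\mathfrak m$-adic topology. Hence $w_j=\sum_lc_{jl}z_l$ with $c_{jl}\in\mathfrak m$. After averaging, the $c_{jl}$ are invariant. Near $0$ we get
$$0=\int_W\gamma\wedge\alpha_j=u_j+\sum_lc_{jl}u_l .$$
The matrix $1+(c_{jl})$ is invertible near $0$, so the $u_j$ vanish there.
\end{proof}

\section{Berline-Vergne formula over a $G$-manifold}

We fix $s\in G$. For a fibered manifold $Z\to Y$, the letter $\alpha$ denotes a closed $G(s)$-equivariant twisted form on $Y^s$ with smooth coefficients.

\subsection{Semiclassical deformation of the Chern character}

\begin{defi}
A \emph{quasi-idempotent} consists of a bundle $E\to Z$, an invariant idempotent endomorphism $e_0$ of $E$, and an invariant semiclassical operator $e$ such that $e-e_0\in\cK$ and $e^2-e\in\cI$.
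\end{defi}

The principal symbol $\mathsf e$ of $e$ equals $e_0$ outside a compact set, and it is idempotent outside $\WF_h(e^2-e)$. Near $T^V_GZ$ it defines the morphism $e_0:\operatorname{im}\mathsf e\to\operatorname{im}e_0$, hence a class $[e]\in\K(T^V_GZ)$. We define the \emph{defect}
$$\delta_{Z|Y}(e,\alpha)=\int_{Y^s}\Big(\Ch_s(e)-\Ind^{Z|Y}_{coh,s}([e])\Big)\wedge\alpha .$$
It is a generalized function near $0\in\g(s)$, depending on $h$.

Up to $\approx$, the defect is unchanged if we modify $e$ by an element of $\cI$, by Lemma \ref{lem:trace}. It is also the same at both ends of a quasi-idempotent on $Z\times[0,1]\to Y\times[0,1]$, by Lemma \ref{lem:closed} and Stokes' formula. In such a homotopy, $\nabla^E$ and $T^HZ$ are allowed to vary.

\begin{lem}\label{lem:lift}
Every $\kappa\in\K(T^V_GZ)$ is the class of a quasi-idempotent $e$. Up to $\approx$, the defect depends only on $\kappa$ and $\alpha$, and it is additive in $\kappa$. We denote it by $\delta_{Z|Y}(\kappa,\alpha)$.
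\end{lem}

\begin{proof}
The defect is additive under direct sums and vanishes when $e=e_0$. By adding such summands we may assume that $E$ is a product bundle and $e_0$ is constant. The group $\K(T^V_GZ)$ consists of the stable homotopy classes of equivariant idempotent matrix functions on $T^V_GZ$ which are constant outside a compact set.

Take such a function. Extend it to $T^VZ^*$, approximate it by a smooth equivariant function, and apply the holomorphic functional calculus near $T^V_GZ$. We obtain a representative $\mathsf e\in e_0+C_c^\infty$ which is idempotent near $T^V_GZ$. Let $e\in e_0+\cK$ be an invariant quantization of $\mathsf e$. Then $e^2-e=r+r'$, with invariant $r\in h\cK$ and $r'\in\cI$. Following Fedosov \cite{Fe}, replace $e$ by an invariant asymptotic sum of the power series
$$\tfrac12+(e-\tfrac12)(1+4r)^{-1/2}.$$
Microlocally outside $\WF_h(r')$, the operator $r$ commutes with $e$, and $(e-\frac12)^2=\frac14+r$. So the new operator is a quasi-idempotent with symbol $\mathsf e$.

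If two quasi-idempotents have the same class, then after stabilization their symbols are homotopic over $T^V_GZ$. Carry out the construction on $Z\times[0,1]$, using the given symbols and quantizations near the two ends. There the corrections change the operators only by elements of $\cI$. Hence the two defects agree up to $\approx$.
\end{proof}

\begin{lem}\label{lem:formal}
The defect has the following properties.
\begin{enumerate}
\item Let $Z'\subset Z$ and $Y'\subset Y$ be invariant open sets, with $Z'$ mapping to $Y'$, and let $j_!$ be extension by zero. Then $\delta_{Z|Y}(j_!\kappa,\alpha)\approx\delta_{Z'|Y'}(\kappa,\alpha)$.
\item If $Y$ is compact and $\nu\in\K(Y)$, then $\delta_{Z|Y}(\nu\kappa,\alpha)\approx\delta_{Z|Y}(\kappa,\Ch_s(\nu)\wedge\alpha)$.
\item If $\pi:Y'\to Y$ is an equivariant fibration with compact fibers, then $\delta_{\pi^*Z|Y'}(\pi^*\kappa,\alpha)\approx\delta_{Z|Y}(\kappa,\pi_*\alpha)$.
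\end{enumerate}
\end{lem}

\begin{proof}
The cohomological term has these properties by Section \ref{sec:coh}. Consider the analytic term. For 1, take $E$ and $e_0$ constant and extend $e-e_0$ by zero. For small $X$, formula \eqref{eq:ch} only involves the geometry near the support of its kernel. For 2, let $W\to Y$ be a vector bundle and use the tensor product connection. Then $\Ch_s(e\otimes1_W)=\Ch_s(e)\wedge\Ch_s(W)$. For 3, the form \eqref{eq:ch} commutes with pull-back.
\end{proof}

\begin{lem}\label{lem:link}
Let $P$ be a $G$-transversally elliptic family on $M\to B$, with symbol $\sigma$. Then
$$\int_{B^s}\Big(\Ch_s(\Ind P)-\Ind^{M|B}_{coh,s}([\sigma])\Big)\wedge\alpha\approx\delta_{M|B}([\sigma],\alpha).$$
In particular, $\delta_{F|\mathrm{pt}}\approx0$ for every compact $G$-manifold $F$.
\end{lem}

\begin{proof}
Let $P_h$ be an invariant semiclassical quantization of $\sigma$. It is elliptic near the part at infinity of $\overline{T^V_GM}$. Choose an invariant semiclassical parametrix there, and let $e_h$ be the idempotent \eqref{eq:idem}.

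For fixed $h$, the family $P_h$ has the same homogeneous principal symbol as $P$. The microsupports of the remainders lie in a closed cone which is independent of $h$ and disjoint from $T^V_GM$. By Lemma \ref{lem:choices}, $\Ch_s(e_h)$ represents $\Ch_s(\Ind P)$ on a ball independent of $h$.

The set $\WF_h(e_h-e_0)\cap\overline{T^V_GM}$ is a compact subset of $T^VM^*$. Let $\chi\in\cK$ be invariant and microlocally equal to $1$ near this set. Put $e=e_0+\chi(e_h-e_0)$. Then $e-e_h\in\cI$, so $e$ is a quasi-idempotent and $\Ch_s(e)\approx\Ch_s(e_h)$. The range of the principal symbol of $e_h$ is the image of $E^+$ under $(\mathsf r_+,\sigma)$, where $\mathsf r_+$ is the symbol of $R_+$. With this identification, $e_0$ maps it to $E^-$ by $\sigma$. Hence $[e]=[\sigma]$, which proves the first assertion.

Every class in $\K(T^*_GF)$ is the symbol of a transversally elliptic operator of order $0$ \cite{At}. The second assertion thus follows from Proposition \ref{prop:compare} and \eqref{eq:PV}.
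\end{proof}

\subsection{Reduction to a product}

The graph of $p$ embeds $M$ in $B\times M$, with normal bundle $p^*TB$. We show that this embedding preserves the defect.

\begin{prop}\label{prop:graph}
For every $\kappa\in\K(T^V_GM)$ there is $\kappa'\in\K(B\times T^*_GM)$ such that $\delta_{M|B}(\kappa,\alpha)\approx\delta_{B\times M|B}(\kappa',\alpha)$ for all $\alpha$.
\end{prop}

\begin{proof}
We may assume that $B$ has constant dimension $n$. Represent $\kappa$ by a quasi-idempotent $e$, and put $K=\WF_h(e^2-e)$. This is a compact subset of $T^VM^*$ on which $f$ does not vanish.

\emph{Step 1: two splittings.} Let $Z=M\times_BTB$. We write the points of $T^VZ^*$ as $(\xi,v,\eta)$, with $\xi\in T^VM^*$, $v\in TB$ and $\eta\in T^*B$. The distribution $T^HM$ and the Levi-Civita connection of $B$ define a splitting of $Z\to B$. For small $\varepsilon$, the map
$$(m,v)\mapsto(p(m),\exp_mv^H)$$
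is an equivariant open embedding of $Z_\varepsilon=\{|v|<\varepsilon\}$ into $B\times M$, over $B$. So $Z_\varepsilon$ inherits a second splitting from the product.

Let $\omega_0,\omega_1$ be the vertical Liouville forms of these two splittings, and let $f_0,f_1$ be the corresponding maps to $\g^*$. Along $v=0$, the vertical component of $X_Z$ is $(X^V,0)$ for the first splitting and $(X^V,X_B)$ for the second. Therefore
$$f_0(\xi,0,0)=f_1(\xi,0,0)=f(\xi).$$
We can thus choose $0<\varepsilon'<\varepsilon$ so that no convex combination of $f_0$, $f_1$ and the pull-back of $f$ vanishes on
$$K'=\{(\xi,v,\eta):\xi\in K,\ |v|+|\eta|\le\varepsilon'\}.$$

\emph{Step 2: the Bott idempotent.} Let $\rho\ge0$ be a smooth radial function on $\R^n$, with compact support in $\{|v|<\varepsilon\}$ and with $\rho(0)=1$. The symbol $\mathbf c(v+i\rho(v)\eta/\langle\eta\rangle)$ represents $\beta$. It is elliptic away from $(0,0)$, including at fiber infinity, and it is independent of $\eta$ outside $\supp\rho$. Choose an $O(n)$-invariant semiclassical quantization and an invariant parametrix away from a small neighborhood of $(0,0)$. We take them to be mutually inverse bundle maps outside a compact subset of $\{|v|<\varepsilon\}$.

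Formula \eqref{eq:idem} gives exact $O(n)$-invariant idempotents $b,b_0$. Their difference $u=b-b_0$ belongs to $\cK$. Its kernel is compactly supported over $\{|v|<\varepsilon\}$, and $\WF_h(u)\subset\{|v|+|\eta|\le\varepsilon'\}$. For every $h$ and every $g\in O(n)$, the trace $\Tr(gu)=\Tr(gR_+^2)-\Tr(gR_-^2)$ is the equivariant index of $\beta$, which is $1$.

Put $c=b+b_0-1$. Then $cu=-uc$ and $c^2+u^2=1$. By cyclicity, $\Tr(gu^{2k+1}c^2)$ and $\Tr(gcu^{2k+2})$ are equal to their own negatives. Hence
\begin{equation}\label{eq:odd}
\Tr(gu^{2k+1})=1,\qquad\Tr(gcu^{2k+2})=0\qquad(k\ge0).
\end{equation}

An $O(n)$-invariant operator $a$ defines a $G$-invariant family along the fibers of $TB\to B$. This family commutes with the connection induced from the orthonormal frame bundle, and with its equivariant curvature $F'(X)$. For $a\in\cK$, put $\tau(a)=\Tr(sae^{F'(X)})$. The operator $F'(X)$ is the image of the equivariant curvature $R(X)$ of $TB$ under the representation of $\mathfrak o(n)$ on sections. So $\tau(a)$ is obtained by substituting $se^{R(X)}$ in the smooth class function $g\mapsto\Tr(ga)$, by a finite Taylor expansion in the part of positive degree. From \eqref{eq:odd} we get
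\begin{equation}\label{eq:tau}
\tau(u^{2k+1})=1,\qquad\tau(cu^{2k+2})=0\qquad(k\ge0).
\end{equation}

\emph{Step 3: the product.} On $Z$, set
$$q=1\otimes b_0+e\otimes u,\qquad q_0=1\otimes b_0+e_0\otimes u,\qquad w=\begin{pmatrix}q_0&1-q_0\\1-q_0&q_0\end{pmatrix}.$$
Then $q_0^2=q_0$, $w^2=1$ and $q^2-q=(e^2-e)\otimes u^2$. Put $e'_0=1\oplus0$ and
$$e'=w\big(q\oplus(1-q_0)\big)w=e_0'+w\big(((e-e_0)\otimes u)\oplus0\big)w .$$
The entries of $e'-e'_0$ are sums of tensor products of elements of $\cK$. So $e'-e_0'\in\cK$, with kernel supported over $Z_\varepsilon$. Also $\WF_h(e'^2-e')\subset K'$. By Step 1, $e'$ is a quasi-idempotent along the whole linear path between the two splittings. Let $\kappa'$ be the extension by zero of its class for the second splitting. Homotopy invariance and Lemma \ref{lem:formal}(1) give
$$\delta_{B\times M|B}(\kappa',\alpha)\approx\delta_{Z|B}(e',\alpha),$$
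where $Z$ carries the first splitting. It remains to compute the two terms of this last defect.

\emph{Step 4: the analytic term.} Use the tensor product connection, whose equivariant curvature is $F\otimes1+1\otimes F'$. The operators $w$ and $q_0$ are invariant and parallel, so $w$ cancels in the traces. Thus $\Ch_s(e')$ is given by \eqref{eq:ch} with $(q,q_0)$ in place of $(e,e_0)$. We have
$$q-q_0=(e-e_0)\otimes u,\qquad\dot q=\dot e\otimes u,\qquad q-\tfrac12=(e-\tfrac12)\otimes u+\tfrac12\otimes c .$$
Hence $\langle q-q_0\rangle=\langle e-e_0\rangle\tau(u)$ and, with $2k\ge2$ dotted entries,
$$\langle q-\tfrac12,\dot q,\dots,\dot q\rangle=\langle e-\tfrac12,\dot e,\dots,\dot e\rangle\,\tau(u^{2k+1})+\tfrac12\langle1,\dot e,\dots,\dot e\rangle\,\tau(cu^{2k}).$$
By \eqref{eq:tau}, $\Ch_s(e')=\Ch_s(e)$.

\emph{Step 5: the cohomological term.} The symbol of $e'$ is idempotent outside $K'$ and equals $e_0'$ outside a compact set. By Step 1, we may deform $\omega_0$ linearly to the pull-back $\tilde\omega$ of the form $\omega$ of $T^VM^*$ without changing $\Ch_c$. On $C_{\tilde\omega}=T^V_GM\times_B(TB\otimes\C)$, the symbol of $e'$ defines the same class as the pair
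$$\big(\mathsf e\otimes\mathsf b+(1-\mathsf e)\otimes b_0,\ \ e_0\otimes\mathsf b+(1-e_0)\otimes b_0\big),$$
where $\mathsf b$ is the symbol of $b$. This class is $([\mathsf e]-[e_0])([\mathsf b]-[b_0])=\kappa\odot\beta$. Its Chern character is $\Ch_c(\kappa,\omega,s)\wedge\Ch_c(\beta,s)$. Since $\hat A$ and $D_s$ are multiplicative, \eqref{eq:bott} with $W=TB$ gives $\Ind^{Z|B}_{coh,s}([e'])=\Ind^{M|B}_{coh,s}(\kappa)$.

Together with Step 4, this shows that $\delta_{Z|B}(e',\alpha)=\delta_{M|B}(e,\alpha)$ near $0$.
\end{proof}

\subsection{Berline-Vergne formula}

Embed $B$ equivariantly in a complex representation $V$ of $G$. Let $N$ be the normal bundle, identified with a tubular neighborhood of $B$. Since $N^s$ is open in the complex vector space $V^s$, the bundle $N$ satisfies the hypotheses of Section \ref{sec:pairing}.

\begin{prop}\label{prop:product}
Let $F$ be a compact $G$-manifold. For all $\kappa\in\K(B\times T^*_GF)$ and $\nu\in\K(N)$, we have $\delta_{B\times F|B}(\kappa,\alpha_\nu)\approx0$.
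\end{prop}

\begin{proof}
The orientations allow us to regard $1$ as a twisted form on $\hat N^s$, $N^s$ and $V^s$. The product $\nu\cdot\pi^*\kappa$ is the extension by zero of a class $\kappa_1\in\K(N\times T^*_GF)$. Let $j:N\to V$ be the inclusion. Parts 3, 2 and 1 of Lemma \ref{lem:formal} give
\begin{equation}\label{eq:chain}
\begin{split}
\delta_{B\times F|B}(\kappa,\alpha_\nu)&\approx\delta_{\hat N\times F|\hat N}(\pi^*\kappa,\Ch_s(\nu))\approx\delta_{\hat N\times F|\hat N}(\nu\cdot\pi^*\kappa,1)\\
&\approx\delta_{N\times F|N}(\kappa_1,1)\approx\delta_{V\times F|V}(j_!\kappa_1,1).
\end{split}
\end{equation}
By equivariant Bott periodicity, $j_!\kappa_1=\beta_V\cdot\kappa_0$ for some $\kappa_0\in\K(T^*_GF)$, where $\beta_V\in\K(V)$ is the Thom class. Now apply \eqref{eq:chain} to the embedding $\{0\}\subset V$ and to the classes $\kappa_0$ and $\beta_V$. We obtain
$$\delta_{V\times F|V}(j_!\kappa_1,1)\approx\delta_{F|\mathrm{pt}}(\kappa_0,\alpha_{\beta_V}),$$
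which is $\approx0$ by Lemma \ref{lem:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Consider the even class
$$\gamma=\Ch_s(\Ind P)-\Ind^{M|B}_{coh,s}([\sigma]).$$
Let $\nu\in\K(N)$. By Lemma \ref{lem:link} and Propositions \ref{prop:graph} and \ref{prop:product},
$$\int_{B^s}\gamma\wedge\alpha_\nu\approx\delta_{M|B}([\sigma],\alpha_\nu)\approx\delta_{B\times M|B}(\kappa',\alpha_\nu)\approx0 .$$
The left side does not depend on $h$, so it vanishes near $0$. By Proposition \ref{prop:test}, $\gamma$ vanishes on a small ball.

2. Write $T^*M=T^VM^*\times_BT^*B$. The Liouville form of $T^*M$ is $\omega+\omega_B$, where $\omega$ comes from $T^VM^*$ and $\omega_B$ from $T^*B$. Choose a representative of $\sigma'$ which is invertible off the zero section. Then $\supp(\sigma\odot p^*\sigma')\subset\supp\sigma\times_B\{0\}$, and $\omega_B$ vanishes on this set. So, for $t\in[0,1]$, the support meets $C_{\omega+t\omega_B}$ in a compact set independent of $t$. Thus $\sigma\odot p^*\sigma'$ is transversally elliptic on $M$, and
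$$\Ch_c(\sigma\odot p^*\sigma',\omega+\omega_B,s)=\Ch_c(\sigma,\omega,s)\wedge\Ch_c(\sigma',s).$$
Moreover $TM^s=T^VM^s\oplus p^*TB^s$ and $N_s=N_s^V\oplus p^*N_s^B$. Insert these identities in \eqref{eq:PV} and integrate first along the fibers of $T^*M^s\to T^*B^s$. By part 1, we obtain the stated relation.

Let $\gamma$ now be the difference of two even classes which satisfy these relations near $0$. Apply Proposition \ref{prop:test} to the bundle $T^*B$ and to the class $(2i\pi)^{-\dim B^s}\gamma\wedge\hat A^2(TB^s)D_s(N^B_s)^{-1}$. This class vanishes on a small ball. The characteristic factors are invertible there, so $\gamma$ vanishes too.
\end{proof}

\begin{cor}\label{cor:trivial}
Assume that $G$ acts trivially on $B$, which need not be orientable. Then $\sum_V\Ch(m_P(V))\chi_V$ is the unique element of $C^{-\infty}(G)^G\otimes H(B,\C)$ whose restriction at each $s\in G$ equals $\Ind^{M|B}_{coh,s}([\sigma])$ near $0$.
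\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:compare}. An invariant generalized function is determined by the germs of its restrictions \cite{DV}.
\end{proof}

\subsection{An application: a free action on the base}\label{sec:example}

Let $G=\R^2/\mathbb Z^2$ act by translations on $B=G$, and diagonally on $M=B\times G$. We use coordinates $(y,x)$ and the product splitting, so that $T^V_GM$ is the zero section. For $k\in\mathbb Z$, take a line bundle on the torus with a connection of curvature $2i\pi k\,dz_1\wedge dz_2$. Let $E^+$ be its pull-back by the invariant map $z=x-y$, and let $E^-=0$. The family $P=0$ is $G$-transversally elliptic. Since the action on $B$ is free, only $s=1$ contributes.

We have $\Ch_c(\sigma,\omega,1)=(1+2i\pi k\,dz_1\wedge dz_2)\wedge\Par(\omega)$. By \cite{PV2},
$$\Par(\omega)=\chi-i\,d\chi\wedge\omega\int_0^\infty e^{itD\omega}dt,$$
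where the cut-off function $\chi$ depends only on $\xi$. Every term which contains $d\xi_1\wedge d\xi_2$ also contains $dx_1\wedge dx_2$. By \eqref{eq:PV} for the zero operator on $G$, we have $(2i\pi)^{-2}\int_{T^*G}\Par(\omega)=\delta_0(X)$, the Dirac function on $\g$. Theorem \ref{thm:main} gives
$$\Ch_1(\Ind P)=\delta_0(X)\,\big(1+2i\pi k\,dy_1\wedge dy_2\big),\qquad\int_B\Ch_1(\Ind P)=2i\pi k\,\delta_0(X).$$
The Chern character therefore determines $k$, although all stabilizers are trivial and each $P_y$ is the zero operator on an infinite dimensional space. The Chern characters of the elements of $\K(B)=\mathbb Z$ are constants and have integral zero. So for $k\ne0$ the class $\Ch_1(\Ind P)$ is not the Chern character of any virtual equivariant vector bundle on $B$.

\end{document}
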